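# The isolated pomeron and a logarithmic correction to Lipatov's spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

The colour dipole cross section obeys a generalized BFKL equation with a running coupling and a finite gluon correlation radius $R_c$. Its spectrum was first argued to be continuous and was later found numerically to contain poles. In this paper we analyse the exact kernel, which is not self-adjoint. We prove that for every $R_c$ and every frozen coupling the cut ends at $j=1$ and the pomeron is an isolated simple pole. Under one nondegeneracy condition at $j=1$, we prove that there are infinitely many poles with $\mathrm{Re}\,j\ge1$, that all but finitely many are real and simple, and that their intercepts obey $A/\Delta_n=n-B\log n+\eta+o(1)$. The logarithm is missing from the accepted rule $\Delta_n=A/(n+\eta)$. We calculate $B$, which is independent of the infrared parameters. A quasiclassical extension to the next-to-leading QCD kernel gives a scheme-independent $B$ that higher orders do not change.

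## 1. Introduction

The rise of cross sections at small $x$ is governed by the singularities of the BFKL pomeron [1] in the complex angular momentum $j=1+\omega$. At fixed coupling they form a cut. Lipatov [2] argued that the running coupling turns the cut into poles, provided that the infrared region fixes the phase of the wave function. The question can be posed exactly only for a kernel that is defined at all distances.

Nikolaev, Zakharov and Zoller [3] studied such a kernel for the dipole cross section. Using the symmetry between the two daughter dipoles, we write their equation as

$$
\frac{\partial\sigma}{\partial\xi}=\mathcal K\sigma=\int_{\rho_1<\rho_2}d^2\rho_1\;w\,[\sigma(\rho_1)+\sigma(\rho_2)-\sigma(r)],\qquad
w=\frac1\pi\left|\sqrt{a_1}\,\vec\psi(\vec\rho_1)-\sqrt{a_2}\,\vec\psi(\vec\rho_2)\right|^2 . \tag{1.1}
$$

Here $\xi=\log(x_0/x)$, $\vec\rho_2=\vec\rho_1-\vec r$, $\vec\psi(\vec\rho)=\mu K_1(\mu\rho)\vec\rho/\rho$, $\mu=1/R_c$ and $a_i=a(\min\{r,\rho_i\})$. In suitable units of length the frozen coupling is

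$$
a(r)=\frac{3\alpha_S(r)}{\pi}=\frac b\tau,\qquad \tau=\max\{t,t_f\},\qquad t=-\log r^2,\qquad b=\frac{12}{\beta_0}. \tag{1.2}
$$

The parameters $\mu>0$ and $t_f>0$ are arbitrary.

The principal conclusion of [3] was that the spectrum is continuous and the pomeron is the tip of a cut. The same authors later found poles numerically [4]. Poles have also been found with other infrared regulators [5–8]. These results are numerical or quasiclassical. For the high poles they give the rule $\Delta_n=A/(n+\eta)$, which is also used at next-to-leading order (NLO) in fits to the HERA data [9].

In this paper we treat Eq. (1.1) without approximation and show that this rule must be replaced by

$$
\frac{A}{\Delta_n}=n-B\log n+\eta+o(1),\qquad n\to\infty . \tag{1.3}
$$

The new term displaces the poles by an unbounded number of level spacings, so no constant infrared phase can absorb it.

The paper is organized as follows. In section 2 we separate the self-adjoint part of the kernel, and in section 3 we find the first correction to the scaling limit. In section 4 we prove, with no further assumption, that the pomeron is an isolated simple pole. In section 5 we prove (1.3) and the reality of the high poles under a condition (N). This condition is the precise form, at the single point $\omega=0$, of Lipatov's assumption that an infrared phase exists. Section 6 extends (1.3) quasiclassically to NLO QCD, and section 7 summarizes the results.

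## 2. The structure of the generalized BFKL kernel

We put $u=\sigma/r$ and $\varphi=\sigma/r^2$, and work with radial functions in the Hilbert space with norm

$$
\|\sigma\|^2=\int|u|^2dt=\frac1\pi\int|\varphi|^2d^2r .
$$

This space contains the Born cross section and allows $\sigma$ to tend to a constant at large $r$. Below, $C$ denotes positive constants which may change from line to line.

The emission rate of an isolated quark is $w_\infty(\rho)=a(\rho)|\vec\psi(\vec\rho)|^2/\pi$. For $\rho_1<\rho_2$ one has

$$
w\le Ca(r)\frac{r^2e^{-\mu\rho_1}}{\rho_1^2\rho_2^2},\qquad
|w-w_\infty(\rho_1)|\le Ca(r)\frac{e^{-\mu(\rho_1+\rho_2)/2}}{\rho_1\rho_2}\quad(\text{the latter for }\rho_1<r). \tag{2.1}
$$

For $\rho_1<2r$ these follow from $|\vec\psi|\le Ce^{-\mu\rho/2}/\rho$. For $\rho_1>2r$ the two couplings are equal, and one applies the mean value theorem to $\vec\psi$.

Acting on $\varphi$, the off-diagonal kernel of $\mathcal K$ is $wr'^2/r^2$, where $\vec r\,'$ is either daughter. It is positive almost everywhere. We isolate its singularity in the self-adjoint operator $S\ge0$ defined by the closed form

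$$
S[\varphi]=\frac12\iint_\Omega d^2r\,d^2r'\,w_\infty(|\vec r-\vec r\,'|)\,|\varphi(r)-\varphi(r')|^2,\qquad
\Omega:\ |\vec r-\vec r\,'|<\tfrac12\min\{r,r'\}.
$$

Then

$$
\mathcal K=-S+V+U \tag{2.2}
$$

on the domain of $S$. Here $V(r)$ is the rest of the virtual term and $U$ is the rest of the off-diagonal kernel. When the pair formed by the parent and the larger daughter lies outside $\Omega$, one has $\rho_1\ge r/3$. With $r_>=\max\{r,r'\}$, Eq. (2.1) therefore gives

$$
|V|\le\frac{Ca(r)}{1+r},\qquad
|U(\vec r,\vec r\,')|\le Ca(r)\left[\frac{e^{-\mu|\vec r-\vec r\,'|}}{|\vec r-\vec r\,'|\,r_>}+\frac{e^{-\mu r'}}{r_>^2}\right]. \tag{2.3}
$$

Without the exponentials the bracket is symmetric and homogeneous of degree $-2$. The Schur test with the function $1/r$ shows that it defines a bounded operator. Hence the part of $U$ with $r<r_1$ has norm $O(a(r_1))$, and by screening the part with $r>r_2$ has norm $O(1/r_2)$. The remaining kernel is weakly singular and decays exponentially. Consequently, *$U$ is compact*.

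We need one more estimate. For $\rho<r_1$, with $r_1$ bounded above, $w_\infty(\rho)\ge a(r_1)/[C\rho^2(1+\log(r_1/\rho))]$. If $\varphi$ is supported in an annulus $r\sim r_1$, Plancherel's theorem then gives

$$
\int d^2k\,\log\log(3+kr_1)\,|\hat\varphi(k)|^2\le C\left(\frac{S[\varphi]}{a(r_1)}+\|\varphi\|^2\right). \tag{2.4}
$$

The weight on the left is unbounded, so a bound on the right-hand side implies local compactness in $L^2$.

## 3. The scaling limit and its first correction

### 3.1 Expansion of the kernel

Write $\mathcal K=a(r)H$. Let $z$ be the complex coordinate of $\vec\rho_1$ in units of $\vec r$, and put $l_1=-\log|z|^2$, $l_2=-\log|1-z|^2$. Then

$$
Hu(t)=\int_{\mathrm{Re}\,z<1/2}d^2z\;W(t,z)\left[\,|z|\,u(t+l_1)+|1-z|\,u(t+l_2)-u(t)\right],
$$

where $W=|g_1e_1-g_2e_2|^2/\pi$, with

$$
e_1=\frac z{|z|^2},\qquad e_2=\frac{z-1}{|z-1|^2},\qquad g_i=\sqrt{a_i/a}\;F(\mu\rho_i),\qquad F(x)=xK_1(x).
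$$

For $t>t_f$ one has $a_i/a=t/(t+l_i^+)$, where $l^+=\max\{l,0\}$. The first two terms of the expansion of $W$ in $1/t$ are

$$
W_0=\frac1{\pi|z|^2|1-z|^2},\qquad
W_1=-\frac1\pi\left[\frac{l_1^+}{|z|^2}\,\mathrm{Re}\frac1{1-z}+\frac{l_2^+}{|1-z|^2}\,\mathrm{Re}\frac1z\right].
$$

The functions $F-1$, $xF'$ and $x^2F''$ are $O(\min\{1,x\})$. Screening therefore changes $W$ and $\partial_tW$ by at most $CW_0\min\{1,r(1+|z|)\}\le Ct^{-2}(1+l_1^2)W_0$. For $t\ge t_f$ and all real $s$ we obtain

$$
\left|W(s,z)-W_0-\frac{W_1}t\right|+|\partial_sW(s,z)|\le\frac C{t^2}(1+l_1^2)(1+|s-t|)^2\,W_0 . \tag{3.1}
$$

For $s\ge t/2$ this is Taylor's formula. For $s<t/2$ it follows from $W+|\partial_sW|\le CW_0$.

Let $D=-i\partial_t$ and $\gamma=\frac12-i\nu$. The term $W_0$ gives the BFKL operator $\chi(D)$, where

$$
\chi(\nu)=2\Psi(1)-\Psi(\gamma)-\Psi(1-\gamma)=\sum_{k\ge0}\left[\frac{2k+1}{(k+\frac12)^2+\nu^2}-\frac2{k+1}\right]. \tag{3.2}
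$$

Its off-diagonal kernel is $1/[2\sinh(|t-s|/2)]$; see [10] for its interpretation as a random walk.

The term $W_1$ gives an operator $\chi_1(D)$. We use the symmetry $z\leftrightarrow1-z$, expand $(1-z)^{\gamma-1}(1-\bar z)^\gamma$ binomially and average over the angle:

$$
\chi_1(\nu)=-\int_{|z|<1}\frac{d^2z\;l_1}{\pi|z|^2}\,\mathrm{Re}\frac1{1-z}\left[|z|^{2\gamma}+|1-z|^{2\gamma}-1\right]
=-\frac1{\gamma^2}-\sum_{k\ge1}\frac{(1-\gamma)_k(-\gamma)_k}{(k!)^2k^2}. \tag{3.3}
$$

Let $\nu_0$ be the positive zero of $\chi$, and define

$$
I=\int_0^{\nu_0}\chi\,d\nu,\qquad \kappa-i\delta=\frac{\chi_1(\nu_0)}{|\chi'(\nu_0)|},\qquad\theta(t)=\nu_0t+\kappa\log t . \tag{3.4}
$$

The series (3.2) gives $\nu_0=0.6375$, $|\chi'(\nu_0)|=3.777$ and $I=0.963$. At $\nu_0$ the successive terms of (3.3) are $0.363-1.479i$, $0.656$, $0.014+0.052i$, $-0.004+0.010i,\dots$, and they fall as $k^{-4}$. Hence $\chi_1(\nu_0)=1.02-1.41i$, $\kappa=0.27$ and $\delta=0.37$. The proofs use only $0<\delta<3/4$.

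The definition (3.4) cancels the $1/t$ term in $H(t^\delta e^{\pm i\theta})$, so this function is $O(t^{\delta-2})$.

### 3.2 The expansion for functions that are not smooth

Call $q(\nu)$ *admissible* if it is analytic and $O((1+|\nu|)^{-3})$ in the strip $|\mathrm{Im}\,\nu|\le\frac14$. The kernel of $q(D)$ and its derivative are then $O(e^{-|t-s|/4})$.

Apply $q(D)$ to $Hu$ and use (3.1). Only the term $|1-z|u(s+l_2)-u(s)$ at small $z$ needs care. A shift of $s$ moves this difference onto the kernel of $q(D)$ and the remainder of $W$, which gains a factor $|z|$. All other terms carry the weight $e^{-|l_i|/2}dl_i$, up to powers of $l_i$. Therefore

$$
q(D)Hu\,(t)=\left[q\chi+\frac{q\chi_1}t\right](D)\,u\,(t)+O(t^{-2})\,Mu(t),\qquad
(Mu)^2=\int e^{-|s-t|/5}|u(s)|^2ds . \tag{3.5}
$$

Inside such brackets $t$ is a parameter, so $q$ may be chosen separately at each $t$.

### 3.3 The antisymmetric part

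Acting on $\varphi$, the kernel of $H$ is $Wr'^2/r^4$. For $W=W_0$ it equals $1/(\pi|\vec r-\vec r\,'|^2)$, which is symmetric. Put $\Lambda=1+|l_1|+|l_2|$.

Outside $\Omega$, $W/W_0=1+O(\Lambda/\tau)$. Inside $\Omega$ we write $g_1e_1-g_2e_2=g_1(e_1-e_2)+(g_1-g_2)e_2$. The kernel is then $w_\infty(\rho_1)/a(r)+O(\Lambda/(\tau r\rho_1))$, and $a(r)/a(r')=1+O(\rho_1/(\tau r))$. The antisymmetric part is thus bounded everywhere by

$$
\frac{C\Lambda^3}{\sqrt{\tau\tau'}\;|\vec r-\vec r\,'|\,r_>}.
$$

The same bound holds for $\min\{1,L/\tau\}H$, uniformly in $L$, because the extra factor has derivative $O(1/\tau)$.

Now multiply $\mathcal Ku=\omega u$ by $\min\{\tau,L\}\bar u$, integrate, and take the imaginary part. The Schur test and the limit $L\to\infty$ give

$$
|\mathrm{Im}\,\omega|\int\tau|u|^2dt\le C\int\frac{|u|^2}{\tau}\,dt . \tag{3.6}
$$

## 4. Is the pomeron a pole or a cut?

### 4.1 The continuum

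The function $V$ vanishes at $r\to0$ and $r\to\infty$. By (2.4) and the compactness of $U$, the operator $(V+U)(\omega+S)^{-1}$ is compact for $\omega\notin(-\infty,0]$. It is analytic in $\omega$ and small at large positive $\omega$. By the analytic Fredholm theorem [11], *the spectrum outside $(-\infty,0]$ consists of isolated eigenvalues of finite multiplicity.* By (2.2) they satisfy $\mathrm{Re}\,\omega\le C$ and $|\mathrm{Im}\,\omega|\le\|U\|$.

Wide radial wave packets of wave number $k$, placed at $r\to\infty$, are approximate eigenfunctions with the eigenvalue $-\hat S(k)$, where

$$
\hat S(k)=\int d^2\rho\;w_\infty(\rho)\,(1-\cos\vec k\cdot\vec\rho). \tag{4.1}
$$

Since $\hat S$ takes every value in $[0,\infty)$, the cut is exactly $j\le1$.

These are the plane waves of [3], but their band ends at $\omega=0$ and not at the pomeron intercept. The argument against poles in [3] excludes only solutions that vanish at $r\to\infty$. A normalizable eigenfunction need not vanish there.

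### 4.2 The rightmost singularity

The operator (2.2) generates an analytic semigroup. Its off-diagonal kernel is positive almost everywhere, so the semigroup is positive and irreducible [12]. Let $\Delta_P$ be the supremum of $\mathrm{Re}\,\omega$ over the spectrum. For an analytic semigroup it equals the growth rate of $\|e^{\xi\mathcal K}\|$.

To see that $\Delta_P>0$, take $u_*=\cos\nu_0(t-T)$ for $|t-T|\le\pi/2\nu_0$ and $u_*=0$ elsewhere. Because $\chi(\nu_0)=0$, on the support of $u_*$ we have

$$
\chi(D)u_*(t)=-\int_{|s-T|>\pi/2\nu_0}\frac{\cos\nu_0(s-T)}{2\sinh(|t-s|/2)}\,ds .
$$

The half-periods on either side contribute an alternating series with decreasing terms and a positive first term. The right-hand side therefore has a positive minimum, independent of $T$. By (3.1), $Hu_*$ differs from it by $O(1/T)$. Outside the support $Hu_*\ge0$. For large $T$ we thus have $\mathcal Ku_*\ge\omega_*u_*$ with some $\omega_*>0$. Then $e^{\xi\mathcal K}u_*\ge e^{\omega_*\xi}u_*$, and $\Delta_P\ge\omega_*$.

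We now use the Perron–Frobenius theorem for irreducible positive semigroups [13]. It states that $\Delta_P$ belongs to the spectrum. If $\Delta_P$ is a pole of the resolvent, it is algebraically simple, its right and left eigenfunctions $\sigma_P,\sigma_P^L$ are strictly positive, and the spectrum on the line $\mathrm{Re}\,\omega=\Delta_P$ is $\Delta_P+i\alpha\mathbb Z$ for some $\alpha\ge0$.

By section 4.1, $\Delta_P$ is a pole, $\alpha=0$, and only finitely many eigenvalues have $\mathrm{Re}\,\omega>\Delta_P/2$. We conclude that *for all $\mu,t_f>0$ the pomeron is a simple pole at $j>1$, separated from all other singularities by a gap*. For some $d>0$, in norm,

$$
\sigma(\xi)=e^{\Delta_P\xi}\left[\langle\sigma_P^L,\sigma(0)\rangle\,\sigma_P+O(e^{-d\xi})\right]. \tag{4.2}
$$

The suppression of large dipoles which was invoked in [3] to produce a pole is not needed.

## 5. The subleading poles

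### 5.1 Zero modes and an auxiliary equation

Write $|u|_t$ for the norm of $u$ in $L^2(t,t+1)$. A *zero mode* is a weak solution of $Hu=0$ which is square integrable at $t<0$ and has $|u|_t=O(t^\delta)$ at $t\to\infty$.

Let $G(\nu)=\exp(-\nu^2/N^2)$ and $v=G(D)u$. We write $u\simeq u_1$ if $G(D)(u-u_1)=o(t^\delta)$. We shall see that every zero mode satisfies

$$
u\simeq t^\delta\left(C_+e^{i\theta}+C_-e^{-i\theta}\right). \tag{5.1}
$$

Applying two Gaussians in either order shows that $C_\pm$ do not depend on $N$. Our only assumption, first used in section 5.7, is

> **(N)** A zero mode with $C_+=0$ vanishes identically.

By complex conjugation the same then holds for $C_-$.

Fix a real $\phi_0$. Let $\tilde u$ be real and smooth, zero for $t<1$, and equal to $t^\delta\sin(\theta-\phi_0)$ for $t>2$. Then $f=H\tilde u$ is square integrable and $O(t^{\delta-2})$. With $\epsilon=\omega/b$, we consider nonzero pairs $(u,c)$, where $u$ is in the domain of $\mathcal K$ and $c$ is a number, such that

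$$
Hu-\epsilon\tau u=cf . \tag{5.2}
$$

Eigenfunctions correspond to $c=0$. We follow sequences $\epsilon\to0$ with $\mathrm{Re}\,\epsilon\ge0$, put $y=\mathrm{Im}(1/\epsilon)$, and distinguish two cases:

(a) $y$ is bounded;

(b) $|y|\to\infty$ and $c=0$.

We treat case (a) first. Put $1/\epsilon_0=\mathrm{Re}(1/\epsilon)$, $\lambda=\epsilon_0t$, and

$$
m(t)=\tau^\delta\varrho(t),\qquad\varrho=\left[\min\{1,|\lambda-\chi(0)|\}+\epsilon_0^{2/3}\right]^{-1/4}.
$$

We normalize the solution by

$$
|c|+\|u\|_{L^2(t<0)}+\sup_{t\ge0}\frac{|u|_t}{m(t)}=1 . \tag{5.3}
$$

Since $m(s)\le Cm(t)(1+|s-t|)$, we have $Mu\le Cm$. All constants below are uniform along the sequence.

### 5.2 Short wavelengths and large dipoles

Let $\Theta$ be a smooth cutoff of fixed shape, equal to 1 on $[t-1,t+2]$. Multiply (5.2) by $a\Theta^2\bar u$, integrate, and take the real part. By (2.3) and $\mathrm{Re}\,\epsilon\ge0$,

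$$
\mathrm{Re}\,\langle\Theta^2\varphi,S\varphi\rangle\le Ca\,m^2(t).
$$

The left-hand side differs from $S[\Theta\varphi]$ by $\frac12\iint_\Omega w_\infty[\Theta(r)-\Theta(r')]^2\,\mathrm{Re}\,\bar\varphi(r)\varphi(r')$, which obeys the same bound.

By (2.4), the functions $\Theta u/m(t)$, translated to the origin, lie in one compact subset of $L^2$ for all $t$ bounded below. On a compact set $G(D)\to1$ uniformly as $N\to\infty$. The contribution of $(1-\Theta)u$ to $v$ on $[t,t+1]$ also vanishes in this limit. We can therefore fix $N$ so that

$$
|u-v|_t\le\tfrac12m(t)\qquad(t\ge0). \tag{5.4}
$$

Next let $\Theta$ vanish at $r<1$ and equal 1 at $r>2$. By (2.1), Eq. (5.2) gives

$$
\left[\omega+\hat S(-i\nabla)\right](\Theta\sigma)=\Sigma_0+\Sigma_1(r).
$$

The constant $\Sigma_0$ comes from the terms with the smaller daughter. The function $\Sigma_1$ collects the commutator with $\Theta$ and the exponentially small terms, and is bounded in $L^1\cap L^2$.

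We solve this equation by Fourier transformation, using $|\omega+\hat S(k)|\ge\min\{k^2,1\}/C$. The region $k>1$ gives a function bounded in $L^2$. The region $k<1$ gives a constant plus a term bounded by

$$
C\int_{k<1}|J_0(kr)-1|\,\frac{d^2k}{k^2}\le C\log(2+r).
$$

The total constant is bounded because of (5.3). Hence

$$
\int_{r>r_2}|\sigma|^2\frac{d^2r}{r^4}\le C\,\frac{\log^2r_2}{r_2^2}\qquad(r_2>2). \tag{5.5}
$$

### 5.3 The 'Schrödinger' equation

A reduction to a second-order equation is familiar as a quasiclassical approximation [8]. We need it with a bound on the error. Since $[q(D),t]=-iq'(D)$, Eqs. (3.5) and (5.2) give

$$
\left[q(\chi-\epsilon t)+i\epsilon q'+\frac{q\chi_1}t\right](D)\,u=O(m/t^2). \tag{5.6}
$$

In the strip $|\mathrm{Im}\,\nu|\le\frac14$ one has $\mathrm{Re}\,\chi\le\chi(i/4)=6\log2<5$. For $\lambda\ge5$ we may therefore take $q=G/(\chi-\epsilon t)$, and find

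$$
v=O(m/t)\qquad(\lambda\ge5). \tag{5.7}
$$

For $0\le\lambda\le6$, define $p(\lambda)>-\frac14$ by $\chi(\sqrt p)=\lambda$. This function is analytic and decreasing, equals $\nu_0^2$ at $\lambda=0$, and has a simple zero at $\lambda=\chi(0)$. By (3.2),

$$
\chi(\nu)-\lambda=(p-\nu^2)R,\qquad R=\sum_{k\ge0}\frac{2k+1}{[(k+\frac12)^2+\nu^2]\,[(k+\frac12)^2+p]}.
$$

Every term has a positive real part for $|\mathrm{Im}\,\nu|<\frac12$, so $q_0=G/R$ is admissible. In this range $\epsilon t=\lambda-iy\lambda^2/t+O(t^{-2})$. Put

$$
Q(\nu)=\frac{i\lambda q_0'+q_0(\chi_1+iy\lambda^2)}{G}.
$$

Let $P_0(\lambda)+i\nu P_1(\lambda)$ be the linear function of $\nu$ which agrees with $Q$ at $\nu=\pm\sqrt p$. Its coefficients are even in $\sqrt p$, hence analytic in $\lambda$. Then $q_1=G\,(P_0+i\nu P_1-Q)/(\chi-\lambda)$ is admissible, uniformly in $\lambda$. With $q=q_0+q_1/t$, Eq. (5.6) becomes

$$
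v''+\frac{P_1}t\,v'+\left(p+\frac{P_0}t\right)v=O(m/t^2).
$$

At $\lambda=0$ one has $R(\nu_0)=|\chi'(\nu_0)|/2\nu_0$, so $P_0(0)=2\nu_0\kappa$ and $P_1(0)=-2\delta$. We substitute

$$
v=hY,\qquad h=t^\delta\exp\left[-\int_0^\lambda\frac{P_1(\lambda')+2\delta}{2\lambda'}\,d\lambda'\right],
$$

and obtain

$$
Y''+\left(p+\frac{P_0}t\right)Y=O(\varrho/t^2),\qquad|Y|+|Y'|\le C\varrho . \tag{5.8}
$$

For a zero mode the same equation holds with $\lambda=0$ and $\varrho=1$. The error is then integrable at infinity, and variation of constants proves (5.1).

### 5.4 The turning point

We use Langer's transformation [14]. Define $\zeta_0(\lambda)$ and $\zeta_1(\lambda)$ by

$$
\tfrac23(-\zeta_0)^{3/2}=\int_\lambda^{\chi(0)}\sqrt p\,d\lambda',\qquad
-(-\zeta_0)^{1/2}\zeta_1=\int_\lambda^{\chi(0)}\frac{P_0\,d\lambda'}{2\lambda'\sqrt p}. \tag{5.9}
$$

Both continue analytically through $\lambda=\chi(0)$. They satisfy $\zeta_0\zeta_0'^2=-p$ and $\zeta_1\zeta_0'^2+2\zeta_0\zeta_0'\zeta_1'=-P_0/\lambda$. At small $\lambda$, $\zeta_1=O(|\log\lambda|)$ and its $k$-th derivative is $O(\lambda^{-k})$. Put

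$$
X=\epsilon_0^{-2/3}(\zeta_0+\epsilon_0\zeta_1),\qquad
Y_1=\sqrt{\frac{\pi}{dX/dt}}\;\mathrm{Ai}(X),\qquad Y_2=\sqrt{\frac{\pi}{dX/dt}}\;\mathrm{Bi}(X).
$$

Then $(dX/dt)^2X=-p-P_0/t+O(t^{-2})$, and the Schwarzian derivative of $X$ is $O(t^{-2})$. On $T\le t\le t_1=6/\epsilon_0$, with $T$ large and fixed, $Y_{1,2}$ thus solve the homogeneous equation (5.8) with the potential changed by $O(t^{-2})$.

Their Wronskian is 1. Since $\mathrm{Im}\,X=O(\epsilon_0^{1/3})$, they obey $|Y_{1,2}|\le C\varrho\,e^{\mp E}$ with the nondecreasing exponent $E=\frac23(\zeta_0^+)^{3/2}/\epsilon_0$. Variation of constants gives

$$
Y=C_1Y_1+C_2Y_2-Y_1\int_T^tY_2Z\,ds-Y_2\int_t^{t_1}Y_1Z\,ds,\qquad Z=O(\varrho/t^2). \tag{5.10}
$$

Because $\int_T^{t_1}\varrho^2t^{-2}dt\le C/T$, the last two terms are $O(\varrho/T)$. The values of $Y$ and $Y'$ at $T$ show that $C_1$ and $C_2$ are bounded. The bound on $Y(t_1)$ gives $C_2=O(e^{-E(t_1)})$, so $C_2Y_2$ is exponentially small for $\lambda\le5$. In that range

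$$
v=C_1hY_1+m\,[O(1/T)+o(1)]. \tag{5.11}
$$

Now fix $t$ and let $\epsilon_0\to0$. Up to $o(1)$, the Airy phase $\frac23(-X)^{3/2}$ is the first integral in (5.9), divided by $\epsilon_0$, plus the second. The first contribution is $I/\epsilon_0-\nu_0t+o(1)$. At $y=0$ the second is $-\kappa\log(\epsilon_0t)+\mathrm{const}+o(1)$. The $y$-dependent part of $P_0$ is $iy\lambda^2/R(\sqrt p)=-iy\lambda^2\,dp/d\lambda$, and after an integration by parts it adds $iyI$. Hence

$$
Y_1=\frac{1+O(1/t)}{\sqrt{\nu_0}}\cos[\theta(t)-\Phi(\epsilon)]+o(1),\qquad
\Phi(\epsilon)=\frac I\epsilon+\kappa\log\frac1\epsilon+\Phi_0, \tag{5.12}
$$

with a real constant $\Phi_0$. This is where the logarithm in (1.3) arises.

### 5.5 Away from the real axis

In case (b) put $\varrho=1$ and $L=\lambda_0/|\epsilon|$, where $\lambda_0$ is small and fixed. Then $|\mathrm{Im}\,\epsilon|L^2=\lambda_0^2|y|\to\infty$. The region $t>L/4$ on the right of (3.6) can therefore be absorbed in the left-hand side. This leaves

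$$
\int_{t>L/4}|u|^2dt=o(L^{1+2\delta})\,\mathcal N^2,
$$

where $\mathcal N$ is the norm (5.3) with the supremum restricted to $t\le L/4$.

Averaging over $[L/2,L]$, we find a point $t_1$ there with $Mu(t_1)=o(L^\delta)\mathcal N$. We normalize $u$ by (5.3) with the supremum over $t\le t_1$. Then $Mu\le Cm$ for $t\le t_1$, and sections 5.2 and 5.3 apply in this range. The parameter $\lambda=\epsilon t$ is now small and complex, and the term $iy\lambda^2$ is omitted. In addition, $Y(t_1)$ and $Y'(t_1)$ tend to zero.

There is no turning point. We use the functions

$$
\nu(t)^{-1/2}\exp\left(\pm i\int_T^t\nu(s)\,ds\right),\qquad\nu(t)^2=p+P_0/t,
$$

which again change the potential by $O(t^{-2})$. One has $\mathrm{Im}\,\nu(t)=\mathrm{Im}\sqrt{p(\epsilon t)}+O(|\epsilon|+t^{-2})$, and the first term has a fixed sign. Up to bounded factors, one function, $Y_1$, is thus $e^{-E}$ in modulus and the other, $Y_2$, is $e^{E}$, with $E$ nondecreasing.

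We normalize their Wronskian to 1 and use (5.10). The coefficient $C_2$ is the Wronskian of $Y_1$ and $Y$ at $t_1$, so it is $o(1)e^{-E(t_1)}$. Hence (5.11) holds on $[T,t_1]$. At fixed $t$, $Y_1$ now tends to a multiple of the single wave $e^{\pm i\theta}[1+O(1/T)]$.

### 5.6 The limit $\epsilon\to0$

By section 5.2, a subsequence of the normalized solutions converges locally in $L^2$ and also in $L^2(t<0)$. Denote the limit again by $(u,c)$. Then $u-c\tilde u$ is a zero mode.

The limit cannot vanish. If it did, $v(T)$ and $v'(T)$ would tend to zero, and (5.10) would give $C_1=O(1/T)+o(1)$. Equations (5.4), (5.7) and (5.11) would then bound the left-hand side of (5.3) by $\frac12+C/T+o(1)$, which is less than 1 for large $T$.

In case (a) we may assume that $\Phi(\epsilon)\to\phi$ modulo $\pi$. We pass to the limit in (5.11) and then let $T\to\infty$. The coefficients $C_1$ for two values $T<T'$ differ by $O(1/T)$, so they converge, and

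$$
u\simeq\mathrm{const}\cdot t^\delta\cos(\theta-\phi). \tag{5.13}
$$

In case (b) the same argument gives a nonzero zero mode with $C_+=0$ or $C_-=0$.

It follows that a nonzero zero mode always exists. Take $\phi_0=0$ and real $\epsilon\to0$ with $\Phi(\epsilon)\in\pi\mathbb Z$. Equation (5.2) has a nonzero solution, with $c=0$ if $\omega$ is an eigenvalue and with $c\ne0$ otherwise. If there were no zero mode, the limit would be $u=c\tilde u$. By (5.13) this requires $c=0$, and the limit would vanish.

### 5.7 The quantization rule

We now impose (N). It excludes case (b). It also makes the space of zero modes one-dimensional, spanned by a real function

$$
u_0\simeq t^\delta\cos(\theta-\phi_0).
$$

This defines the infrared phase $\phi_0$, which we use in $\tilde u$. Choose a real linear functional $\ell$, given by integration against a smooth function of compact support, with $\ell(u_0)=1$ and $\ell(\tilde u)=0$.

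Every limit has the form $u=\ell(u)u_0+c\tilde u$. Comparison with (5.13) gives

$$
\big(\ell(u),\,c\big)=c_0\big(\cos(\phi-\phi_0),\,\sin(\phi-\phi_0)\big),\qquad c_0\neq0 . \tag{5.14}
$$

Setting $c=0$, we see that every sufficiently small eigenvalue with $\mathrm{Re}\,\omega\ge0$, $\omega\neq0$, lies in one of the discs $|\Phi-\phi_0-\pi n|\le1$.

On these discs $\cos(\Phi-\phi_0)\ne0$. By (5.14), for large $n$ no nonzero solution of (5.2) has $\ell(u)=0$. The bordered operator (a Grushin problem [15])

$$
(u,c)\mapsto\big((\mathcal K-\omega)u-c\,af,\ \ell(u)\big)
$$

is thus injective. By section 4.1 it is Fredholm of index zero, so it is invertible.

The solution of (5.2) with $\ell(u)=1$ then defines an analytic function $c(\omega)$, real on the real axis, whose zeros are exactly the eigenvalues. By (5.14),

$$
c(\omega)-\tan(\Phi-\phi_0)\to0
$$

uniformly on the discs as $n\to\infty$. By Rouché's theorem each disc with large $n$ contains exactly one zero, and that zero is simple. It is real because the disc is symmetric under conjugation.

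The eigenfunction is unique by injectivity. The range of $\mathcal K-\omega$ has codimension one, and by surjectivity it does not contain $af$. Differentiating (5.2) gives $(\mathcal K-\omega)\partial_\omega u=u+c'(\omega)\,af$. Since $c'\ne0$, $u$ is not in that range either, so the eigenvalue is algebraically simple.

By section 4.1, only finitely many poles with $\mathrm{Re}\,\omega\ge0$ lie outside a neighbourhood of $\omega=0$. We conclude that *under (N) the kernel has infinitely many poles with $\mathrm{Re}\,j\ge1$, and all but finitely many are real and simple.* Numbered in decreasing order, they satisfy $\Phi(\Delta_n/b)=\pi n+\mathrm{const}+o(1)$. This is Eq. (1.3), with

$$
A=\frac{12}{\pi\beta_0}\int_0^{\nu_0}\chi\,d\nu,\qquad
B=\frac{\mathrm{Re}\,\chi_1(\nu_0)}{\pi|\chi'(\nu_0)|}=0.086 . \tag{5.15}
$$

The radius $R_c$ and the frozen coupling enter only $\eta$ and the remainder.

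For $\beta_0=9$ we get $A=0.409$, the quasiclassical value [2,6]. The leading-order derivations in [2,6,8] use a coupling that simply multiplies the scaling kernel. Then $\chi_1=0$, which is why they show no logarithm.

Our proof also shows that the eigenfunctions converge locally to $u_0$. This agrees with the observation in [4] that the higher eigenfunctions have nearly the same shape in the accessible range. The intercepts $0.40,\ 0.220,\ 0.148,\ 0.111$ quoted there give $A/\Delta_n-n=1.02,\ 0.86,\ 0.76,\ 0.68$. The drift has the predicted sign, but these $n$ are too small to test the value of $B$.

## 6. The logarithm in next-to-leading-order QCD

The value (5.15) reflects the choice of couplings in (1.1). We now calculate $B$ for the NLO kernel [16]. The derivation in this section is quasiclassical and assumes an infrared phase with a limit at $\omega\to0$. It is on the same footing as [8,9], and we do not claim it as a theorem.

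Let $t$ now be the logarithm of the gluon virtuality, and let $\tau=b/a$. Then

$$
\omega=a\chi(\nu)+a^2\chi_{NL}(\nu)+O(a^3),\qquad
\frac{d\tau}{dt}=1+\frac{\beta_1}{\beta_0^2\,\tau}+O(\tau^{-2}),
$$

where $\beta_0=11-\frac23N_f$ and $\beta_1=102-\frac{38}3N_f$. We solve for $\nu$ to first order in $1/\tau$ at fixed $\lambda=\epsilon\tau$. The phase between a fixed point $\tau_0$ and the turning point is

$$
\int\mathrm{Re}\,\nu\;dt=\frac I\epsilon+\int_{\epsilon\tau_0}^{\chi(0)}\frac{d\lambda}\lambda
\left[\frac{b\,\mathrm{Re}\,\chi_{NL}(\nu)}{|\chi'(\nu)|}-\frac{\beta_1}{\beta_0^2}\,\nu\right]_{\nu=\sqrt{p(\lambda)}}+\mathrm{const}+o(1).
$$

The lower limit produces a logarithm, and quantization gives (1.3) with

$$
B_{\rm QCD}=\frac1\pi\left[\frac{12}{\beta_0}\,\frac{\mathrm{Re}\,\chi_{NL}(\nu_0)}{|\chi'(\nu_0)|}-\frac{\beta_1}{\beta_0^2}\,\nu_0\right]. \tag{6.1}
$$

Higher orders in the kernel or the $\beta$-function contribute $\int d\tau/\tau^2$ and change only $\eta$. A change of renormalization scheme or of energy scale adds to $\chi_{NL}$ a multiple of $\chi$ or of $\chi\chi'$, and both vanish at $\nu_0$. Multiplying the wave function by a power of $\alpha_S$ changes only $\mathrm{Im}\,\chi_{NL}$. Thus (6.1) is scheme independent and is not corrected at any finite order of the ladder kernel.

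In the notation of Fadin and Lipatov [16], $4\chi_{NL}$ is the function $\delta(\gamma)$ of their Eq. (14). At $\nu_0$ the terms proportional to $\chi$ vanish, and the remaining running-coupling term is imaginary. This leaves

$$
4\,\mathrm{Re}\,\chi_{NL}(\nu_0)=6\zeta(3)+2\,\mathrm{Re}\,\Psi''(\gamma)+\frac{\pi^3}{\cosh\pi\nu_0}-4\phi(\gamma)
-\frac{\pi^2\sinh\pi\nu_0}{2\nu_0\cosh^2\pi\nu_0}\left[3+\left(1+\frac{N_f}{27}\right)\frac{11+12\nu_0^2}{16(1+\nu_0^2)}\right],
$$

where $\phi(\gamma)$ is the alternating series in their Eq. (15). The five terms are $7.21$, $6.16$, $8.22$, $-1.98$ and $-(7.33+0.052N_f)$. Hence

$$
B_{\rm QCD}\approx0.18\quad(N_f=3),\qquad B_{\rm QCD}\approx0.32\quad(N_f=6).
$$

The phase integral itself was evaluated numerically in [8,9], but to our knowledge its logarithmic term has not been identified. In [9] the rule $A/(n+\eta)$ is derived at leading order and then used at NLO. Equation (6.1) shows that it does not hold there asymptotically. For six flavours the logarithm amounts to three quarters of a level spacing per decade in $n$. Imposing the old rule transfers this perturbative drift to the fitted infrared phases.

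## 7. Conclusions

Our aim has been to determine the spectrum of the generalized BFKL equation from the exact kernel. For every correlation radius and frozen coupling, the cut occupies $j\le1$, and the pomeron is a simple pole with a positive eigenfunction and a gap. This reverses the principal conclusion of [3] and proves what [4] found numerically for the leading pole.

Under condition (N) we have proved that the high poles are real and simple and obey

$$
A/\Delta_n=n-B\log n+\eta+o(1).
$$

The logarithm corrects the rule that has been in use since [2], and its coefficient is fixed by short distances alone. For QCD the coefficient is given, at the quasiclassical level, by Eq. (6.1).

We have not verified (N) for the kernel (1.1). We expect it to fail only accidentally, since failure requires a complex amplitude to vanish. The constant $\eta$ and the intercept $\Delta_P$ depend on the infrared region and are not calculated here.
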